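\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rej}{\operatorname{rej}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qst}{q_{\mathrm{start}}}
\newcommand{\eend}{\mathsf{end}}
\newcommand{\old}{\mathsf{old}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\one}{\mathbf{1}}

\title{Stochastic Resolvability is Undecidable over One Letter}
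\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A nondeterministic finite automaton is $\lambda$-resolvable if its transitions can be given probabilities so that each word of its language is accepted with probability at least $\lambda$. It is positively resolvable if this is possible for some $\lambda>0$. Paul, Purser, Schewe, Tang, Totzke and Yen proved that $\lambda$-resolvability is undecidable. They left open the case of unary automata, and the decidability of positive resolvability.

We settle both questions. For every rational $\lambda\in(0,1)$, $\lambda$-resolvability is undecidable already over a one-letter alphabet. Over two letters, positive resolvability is $\Sigma^0_2$-complete, and for no $\lambda<1$ can an algorithm separate the $\lambda$-resolvable automata from those that are not positively resolvable. Over one letter, in contrast, the best threshold can be approximated to any precision, and positive resolvability is $\Sigma_2^P$-complete.
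\end{abstract}

\section{Introduction}

Nondeterministic automata are compact specifications, but many verification algorithms have to commit to a run while the input is still being read. History-deterministic automata~\cite{HP06} are those for which this can be done without ever losing a word. A larger class arises if the choices are made at random and only have to succeed with some guaranteed probability.

Paul, Purser, Schewe, Tang, Totzke and Yen~\cite{PPS} studied this class for \emph{memoryless} resolvers, which fix one distribution over successors for each state and letter. An automaton is \emph{$\lambda$-resolvable} if, under some such resolver, every word of its language is accepted with probability at least $\lambda$. It is \emph{positively resolvable} if this holds for some $\lambda>0$. Their main theorem is that $\lambda$-resolvability is undecidable for nondeterministic finite automata (NFA). The reduction uses the threshold $1/4$ and an alphabet that grows with the automaton. It leaves two cases open: $\lambda$-resolvability for unary NFA, and positive resolvability for general NFA.

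The unary case cannot be handled by the usual reductions for probabilistic automata, which encode a computation in the input word. A unary input is only a length, and a resolver is only a Markov chain. Even for a fixed chain, checking a threshold amounts to the Positivity problem for linear recurrence sequences, whose decidability is open~\cite{OW14,AAOW15}. It was suggested in~\cite{PPS} that the freedom to choose all probabilities might help. We show that this freedom makes the problem undecidable: an automaton can force its resolver to use specific transcendental probabilities, and these allow it to test Diophantine equations.

\paragraph*{Our Contributions}
We determine the exact complexity of both problems for NFA of unrestricted ambiguity, over every alphabet; see Table~\ref{tab}.
\begin{itemize}
\item For every rational $\lambda\in(0,1)$, $\lambda$-resolvability is $\Pi^0_1$-complete for unary NFA (Theorem~\ref{thm:unary}). The main step shows that Positivity with existentially quantified real parameters is undecidable (Theorem~\ref{thm:systems}).
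\item Positive resolvability is $\Sigma^0_2$-complete over two letters. For every real $\lambda\in(0,1)$, the $\lambda$-resolvable NFA are recursively inseparable from those that are not positively resolvable. Both results hold when only one state--letter pair is nondeterministic (Theorem~\ref{thm:gap}, Corollary~\ref{cor:gap}).
\item The inseparability result needs two letters: for unary NFA the best threshold can be approximated to any precision (Proposition~\ref{prop:approx}). Positive resolvability of unary NFA is $\Sigma_2^P$-complete (Theorem~\ref{thm:sigma2}).
\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|}
\hline
\multicolumn{2}{|c|}{} & \textbf{known from~\cite{PPS}} & \textbf{this paper}\\
\hline
\textbf{PR} & unary & coNP-hard, in $\Sigma_2^P$ & $\Sigma_2^P$-complete (Thm.~\ref{thm:sigma2})\\
 & non-unary & open & $\Sigma^0_2$-complete (Cor.~\ref{cor:gap})\\
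\hline
\textbf{$\lambda$R} & unary & open & $\Pi^0_1$-complete (Thm.~\ref{thm:unary})\\
 & non-unary & undecidable & $\Pi^0_1$-complete, inapproximable (Cor.~\ref{cor:gap})\\
\hline
\end{tabular}
\caption{Positive resolvability (PR) and $\lambda$-resolvability ($\lambda$R) of general NFA, for rational $\lambda\in(0,1)$.}
\label{tab}
\end{table}

\paragraph*{Related Work}
Besides the results above, \cite{PPS} shows that both problems are decidable for finitely-ambiguous automata. Henzinger, Prakash and Thejaswini~\cite{HPT25} study resolvers that succeed almost surely, mainly on infinite words.

For probabilistic automata with given probabilities, Condon and Lipton~\cite{CL89} proved that the value cannot be approximated, Gimbert and Oualhadj~\cite{GO10} that the value~1 problem is undecidable, and Chadha, Sistla and Viswanathan~\cite{CSV13} that isolation of a cut-point is $\Sigma^0_2$-complete. The work closest to Section~\ref{sec:pr} is that of Fijalkow, Gimbert, Horn and Oualhadj~\cite{FGHO14}, who show that the value~1 problem stays undecidable when only the support of the transitions is given. We take from them the idea of routing all random choices through one shared transition, together with restarts and a verdict that later cheating revokes. What we add is the treatment of resolvers that give some transitions probability zero, a gap arbitrarily close to~$1$, and the exact degree of undecidability.

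Ouaknine and Worrell~\cite{OW14} observed that Positivity can express how well an angle is approximated by rationals; Lemma~\ref{lem:pi} builds on this. Translations from recurrence sequences to Markov chains appear in~\cite{AAOW15}. Decidability results for linear systems with parameters are given in~\cite{BFJ21,BFJ22}. The undecidability results for linear dynamics in~\cite{KKOW25,KNO26} concern several visits to a target, or first-order theories, whereas we have a single time index. Reading several Diophantine unknowns off one integer is familiar from generalised polynomials~\cite{Lei12}, where nested rounding is available; it is not available here.

Finally, a unary NFA with a resolver is a Markov decision process with a memoryless randomised strategy. Theorem~\ref{thm:unary} therefore shows that the existence of a memoryless strategy for distributional safety~\cite{ACMZ23} is undecidable, even if the safe set is given by one linear inequality.

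\section{Preliminaries}

We write $\nats=\{0,1,\dots\}$ and $[m]=\{1,\dots,m\}$. For a real $x$, let $\langle x\rangle\in(-\frac12,\frac12]$ be its residue modulo~$1$, and let $\|x\|=|\langle x\rangle|$.

\subparagraph{Automata and Resolvers}
An NFA $\A$ has one initial state, and missing transitions lead to a rejecting sink. It is \emph{unary} if it has one letter, and \emph{universal} if its language $\Lang(\A)$ contains all words. A \emph{choice} is a state--letter pair with at least two successors, and its \emph{degree} is their number. A \emph{resolver} $\R$ assigns to each choice a probability distribution over its successors. Probabilities are arbitrary reals, and zero is allowed. We write $\Pp_\R(w)$ for the probability that the resulting run on $w$ accepts.

The automaton is \emph{$\lambda$-resolvable} if some $\R$ has $\Pp_\R(w)\ge\lambda$ for all $w\in\Lang(\A)$. The resolvers form a compact set, and each $\Pp_\R(w)$ is a polynomial in $\R$. Hence there is a largest such $\lambda\in[0,1]$, the \emph{value} $\val(\A)$. The automaton is \emph{positively resolvable} if $\val(\A)>0$.

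\subparagraph{Computability}
We use the Davis--Putnam--Robinson--Matiyasevich (DPRM) theorem~\cite{Mat93}: from an index of a recursively enumerable (r.e.) set $W\subseteq\nats$ one can compute $H\in\ints[y_1,\dots,y_r]$ with
\[
W=\{y_1\in\nats \mid H(y_1,\dots,y_r)=0\text{ for some }y_2,\dots,y_r\in\nats\}.
\]
Given an index of $W$, emptiness of $W$ is $\Pi^0_1$-complete and finiteness of $W$ is $\Sigma^0_2$-complete~\cite{Soa87}.

\begin{lem}\label{lem:upper}
The pairs $(\A,\lambda)$ with $\lambda$ rational and $\val(\A)<\lambda$ form an r.e.\ set. Hence $\lambda$-resolvability is in $\Pi^0_1$ for rational $\lambda$, and positive resolvability is in $\Sigma^0_2$.
\end{lem}
\begin{proof}
By compactness, $\val(\A)<\lambda$ if and only if some finite set of the conditions $\Pp_\R(w)\ge\lambda$, $w\in\Lang(\A)$, is unsatisfiable. For each finite set this is decidable in the theory of the reals~\cite{Tar51}. Positive resolvability says that $\val(\A)\ge1/m$ for some $m$.
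\end{proof}

\section{\texorpdfstring{$\lambda$}{Lambda}-Resolvability for Unary Finite Automata}

\begin{thm}\label{thm:unary}
For every rational $\lambda\in(0,1)$, $\lambda$-resolvability is $\Pi^0_1$-complete for unary NFA. It is hard already for universal unary NFA.
\end{thm}

We first prove that a parametric version of Positivity is undecidable. We then translate it into a question about Markov chains with linear constraints, and finally enforce these constraints using only word lengths.

\subsection{Parametric Recurrence Sequences}

A \emph{parametric sequence} has the form $u_n(t)=\alpha M^n\gamma$, where the row vector $\alpha$, the square matrix $M$ and the column vector $\gamma$ have entries in $\rats[t_1,\dots,t_d]$. A \emph{system} is a finite set of parametric sequences. A \emph{solution} is a point $t\in[-1,1]^d$ with $u_n(t)\ge0$ for all sequences $u$ of the system and all $n\in\nats$.

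\begin{thm}\label{thm:systems}
Deciding whether a system has a solution is $\Pi^0_1$-hard.
\end{thm}

Parametric sequences include all polynomials in $n$ and $t$. They are effectively closed under sums, products (by Kronecker products) and shifts $n\mapsto n+n_0$. By adding $\pm(t_i^2+t_j^2-1)$ to a system, we make $(t_i,t_j)=(\cos2\pi\psi,\sin2\pi\psi)$ for an unknown \emph{angle} $\psi\in\mathbb R/\ints$. Then $\cos2\pi n\psi$ and $\sin2\pi n\psi$ are entries of the $n$th power of a rotation matrix, so they are parametric sequences. We also use one unknown $c=4t_1$. Thus a system can express any \emph{condition} of the form
\[
f(n,\,c,\,\cos2\pi n\psi_1,\,\sin2\pi n\psi_1,\,\cos2\pi n\psi_2,\dots)\ge0\quad\text{for all }n\ge n_0,
\]
where $f$ is a polynomial with rational coefficients. We may also divide by quantities that are positive whenever the previously imposed conditions hold, since we can clear such denominators.

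The next two lemmas show that conditions can pin down particular transcendental numbers.

\begin{lem}\label{lem:pi}
There is a finite set of conditions on $c$ and one angle that is satisfiable and implies $c=\pi$.
\end{lem}
\begin{proof}
Let $U_n=n^2\sin^2(\pi n\psi)=n^2(1-\cos2\pi n\psi)/2$. For an integer $\kappa$ to be fixed, the conditions are $3\le c\le4$ and
\begin{equation}\label{eq:pi}
n\,(U_n-c^2/5)^2\,(16-U_n)\le\kappa\qquad\text{for all }n\ge0 .
\end{equation}

Take first $c=\pi$ and $\psi=(1+\sqrt5)/2$, and consider a large $n$ with $U_n<16$. Let $p$ be the integer nearest to $n\psi$, and let $\delta=p-n\psi$. As $|\sin\pi x|\ge2\|x\|$, we have $|\delta|<2/n$. The number $\nu=p^2-pn-n^2=\delta(\delta+n\sqrt5)$ is a nonzero integer, and $U_n=\pi^2\nu^2/5+O(n^{-2})$. So $|\nu|\le2$. If $\nu$ is even, then $p$ and $n$ are both even and $4\mid\nu$. Hence $|\nu|=1$ and $U_n-\pi^2/5=O(n^{-2})$. When $U_n\ge16$, the left side of~\eqref{eq:pi} is at most $0$. It is therefore bounded above, and we let $\kappa$ be an upper bound.

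Now let $(c,\psi)$ satisfy the conditions. Then $\psi$ is irrational, since otherwise $U_n=0$ infinitely often, violating~\eqref{eq:pi}. Let $a_k$ be the partial quotients of $\psi$, and $q_k$ the denominators of its convergents. For large $k$, we have the classical identity~\cite{Cas57}
\begin{equation}\label{eq:perron}
\frac1{q_k\|q_k\psi\|}=[a_{k+1};a_{k+2},\dots]+[0;a_k,\dots,a_1]>1 .
\end{equation}
Thus $U_{q_k}<\pi^2<10$, and~\eqref{eq:pi} gives $U_{q_k}\to c^2/5$. Since $\|q_k\psi\|\to0$, the quantity~\eqref{eq:perron} tends to $\sqrt5\,\pi/c$, which is less than $5/2$. So eventually $a_k\le2$. From then on, $a_{k+1}=2$ would make~\eqref{eq:perron} at least $2+\frac13+\frac13>\frac52$. Hence eventually $a_k=1$, so~\eqref{eq:perron} tends to $\sqrt5$, and $c=\pi$.
\end{proof}

From now on every system contains these conditions, so we may use $\pi$ as a coefficient. We put $s(x)=\sin^2(\pi x)/\pi^2$, which satisfies
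\begin{equation}\label{eq:s}
(2/\pi)^2\|x\|^2\le s(x)\le\|x\|^2\qquad\text{and}\qquad s(x)=\|x\|^2\bigl(1+O(\|x\|^2)\bigr).
\end{equation}

\begin{lem}\label{lem:theta}
Fix integers $b\ge2$ and $D\ge5$. Let $b_k=b^{D^k}$ and $\theta=\sum_{k\ge0}1/b_k$.
\begin{enumerate}
\item[(a)] If $n$ is large enough and $\|n\theta\|\le n^{-3}$, then there is a $k$ with $b_k\mid n$ and $n^2\le b_{k+1}$.
\item[(b)] There is a finite set of conditions on an angle $\psi$ that holds if and only if $\psi\equiv\theta\pmod1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Choose $k$ with $b_k<n^2\le b_{k+1}$; for large $n$ we have $b_k\ge4$. Write $\theta=m/b_k+\tau$, where $m\equiv1\pmod b$ and $1/b_{k+1}<\tau<2/b_{k+1}$. Then $n\tau<2b_k^{-D/2}\le1/(2b_k)$. As $m$ is coprime to $b_k$, if $b_k\nmid n$ we get $\|n\theta\|>1/(2b_k)>1/(2n^2)\ge n^{-3}$.

(b) The idea is to require that, whenever $\|n\psi\|$ is as small as $n^{1-D}$, it is so close to $n^{1-D}$ that the same happens again at time $n^D$. Let $T$ be the Taylor polynomial of the sine up to degree $D+2$, and put
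\[
U_n=n^{2D-2}s(n\psi),\qquad
V_n=\Bigl(n^{D^2-1}\,\frac{\sin2\pi n\psi-T(2\pi n^{1-D})}{2\pi}\Bigr)^2 .
\]
For a sufficiently large $n_0$, our main condition is
\begin{equation}\label{eq:theta}
(16-U_n)\,V_n\le18\qquad\text{for all }n\ge n_0 .
\end{equation}
If $U_n<16$, then $\|n\psi\|<2\pi n^{1-D}$ by~\eqref{eq:s}. The Taylor error is $O(n^{(1-D)(D+3)})=o(n^{1-D^2})$. So the mean value theorem gives, uniformly over all $\psi$ with $U_n<16$,
\begin{equation}\label{eq:V}
\sqrt{V_n}=n^{D^2-1}\,\bigl|\langle n\psi\rangle-n^{1-D}\bigr|\,(1+o(1))+o(1)\qquad(n\to\infty).
\end{equation}

We first check that $\psi=\theta$ satisfies~\eqref{eq:theta}. Only large $n$ with $U_n<16$ matter. For these, $\|n\theta\|<2\pi n^{1-D}\le n^{-3}$, so by (a) $n=jb_k$ and $\langle n\theta\rangle=n\tau>jb_k^{1-D}$. Thus $j^D<n^{D-1}\|n\theta\|<2\pi$, which forces $j=1$. Then $\langle n\theta\rangle=n^{1-D}+n^{1-D^2}(1+o(1))$. Hence $U_n$ and $V_n$ are both $1+o(1)$, and the left side of~\eqref{eq:theta} is $15+o(1)$.

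Now let $\psi$ be any angle satisfying~\eqref{eq:theta}. Call $n\ge n_0$ \emph{good} if $\|n\psi\|\le2n^{1-D}$. For good $n$ we have $U_n\le4$, so $V_n\le3/2$. If $n_0$ is large enough, independently of $\psi$, then~\eqref{eq:V} yields
\begin{equation}\label{eq:good}
\bigl|\langle n\psi\rangle-n^{1-D}\bigr|\le2n^{1-D^2}.
\end{equation}
Multiplying by the integer $n^{D-1}$ gives $\|n^D\psi\|\le2(n^D)^{1-D}$. So $n^D$ is good as well.

Fix $k_0$ with $b_{k_0}\ge n_0$ and $\|b_{k_0}\theta\|<2b_{k_0}^{1-D}$. We add rational bounds on $\cos2\pi\psi$ and $\sin2\pi\psi$ that hold for $\theta$, and that are tight enough to imply that $b_{k_0}$ is good and that $\delta=\langle\psi-\theta\rangle$ satisfies $|b_{k_0}\delta|\le\frac12$. Then~\eqref{eq:good} holds at $n=b_k$ for all $k\ge k_0$, both for $\psi$ and for $\theta$. Hence $\|b_k\delta\|\le4b_k^{1-D^2}$. If $|b_k\delta|\le\frac12$, it follows that $|b_{k+1}\delta|=b_k^{D-1}\|b_k\delta\|\le4b_k^{D-D^2}\le\frac12$. By induction $|b_k\delta|\le\frac12$ for all $k\ge k_0$, so $\delta=0$.
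\end{proof}

With these angles we can read the base-$B$ digits of $n$, for suitable large $B$, and substitute them into a polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
Fix a $\Sigma^0_1$-complete set $W$ of positive integers. Apply the DPRM theorem to $\{a^2\mid a\in W\}$, and write each existential variable as a sum of four squares. This gives $H\in\ints[Y_1,\dots,Y_r]$, of degree $g\ge1$, such that
\[
a\in W\iff H(y_1^2,\dots,y_r^2)=0\text{ for some }y\in\nats^r\text{ with }y_1=a .
\]
Let $D=5r$ and $N_k=2^{D^k}$, and let $\theta_e=\sum_{k\ge0}N_k^{-e}$ for $e\in[D]$. By Lemmas~\ref{lem:pi} and~\ref{lem:theta}(b), with $b=2^e$, one fixed satisfiable system forces $D$ angles to equal $\theta_1,\dots,\theta_D$. These numbers are irrational, so $S_e=s(n\theta_e)$ is positive for $n\ge1$. Define the following functions of $n$:
\[
\beta=\frac{S_{D-1}}{S_D},\qquad Y_j=\beta S_{j+1}\quad(j\in[r]),
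\]
\[
\Phi_a(n)=n^7S_D+\frac1\beta\sum_{j=1}^rY_j^{4g}+H(Y_1,\dots,Y_r)^2+(Y_1-a^2)^2 .
\]
We add the condition that $\Phi_a(n)\ge\frac12$ for all $n\ge n_1$, where $n_1$ is a large constant independent of $a$. The resulting system is computable from $a$. We claim that it has a solution if and only if $a\notin W$.

Call $(n,B)$ \emph{aligned} if $B=N_{k+1}$ for some $k$, $B\mid n$, and $0<n\le B^{D/2}$. In this case $N_i^e\mid n$ for all $i\le k$ and $e\in[D]$. Writing $x_e=\langle n\theta_e\rangle$, we obtain
\begin{equation}\label{eq:aligned}
x_e\equiv nB^{-e}+\varepsilon_e\pmod1,\qquad 0<\varepsilon_e<2nB^{-eD}=O(B^{-2}).
\end{equation}
For $e\in\{D-1,D\}$ we have $nB^{-e}\le B^{-1}$, so~\eqref{eq:s} and~\eqref{eq:aligned} give
\begin{equation}\label{eq:beta}
S_e=(nB^{-e})^2\bigl(1+O(B^{-2})\bigr),\qquad\text{and hence}\qquad\beta=B^2\bigl(1+O(B^{-2})\bigr).
\end{equation}

Suppose that $a\in W$, with witness $y$. Let $n=\sum_{j=1}^ry_jB^j$, where $B=N_{k+1}$ and $k\to\infty$. Then $n>0$ and $n=O(B^r)$, so $(n,B)$ is eventually aligned. By~\eqref{eq:aligned}, $x_{j+1}=y_j/B+O(B^{-2})$, so $Y_j\to y_j^2$ by~\eqref{eq:beta}. Moreover $\beta\to\infty$ and $n^7S_D=O(B^{9r-2D})\to0$. Thus $\Phi_a(n)\to0$, and the system has no solution.

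Conversely, suppose that $\Phi_a(n)<\frac12$ for some $n\ge n_1$. All implied constants below are independent of $a$. From $S_D<n^{-7}$ we get $\|n\theta_D\|\le n^{-3}$. Lemma~\ref{lem:theta}(a), with $b=2^D$ and $b_k=N_{k+1}$, gives a $B$ such that $(n,B)$ is aligned. This $B$ is large if $n_1$ is, because $n\le B^{D/2}$.

Let $\eta=1/(4g)$. From $Y_j^{4g}<\beta$ and~\eqref{eq:beta} we get $Y_j=O(B^{2\eta})$, and so $x_{j+1}=O(B^{\eta-1})$ for $j\in[r]$. Also $x_1=O(B^{-2})$, since $B\mid n$. By~\eqref{eq:aligned}, $Bx_{j+1}-x_j$ is within $O(B^{-1})$ of an integer. Hence there are integers $y_j=O(B^\eta)$ with $Bx_{j+1}=y_j+O(B^{\eta-1})$. Using~\eqref{eq:s} and~\eqref{eq:beta} again,
\[
Y_j=y_j^2+O(B^{2\eta-1}),\qquad
H(Y_1,\dots,Y_r)-H(y_1^2,\dots,y_r^2)=O(B^{2\eta g-1})=O(B^{-1/2}).
\]
Both $|H(Y_1,\dots,Y_r)|$ and $|Y_1-a^2|$ are below $1/\sqrt2$. So, for large $n_1$, the integers $H(y_1^2,\dots,y_r^2)$ and $y_1^2-a^2$ have absolute value less than $1$. They therefore vanish, and $a\in W$.
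\end{proof}

\subsection{From Sequences to Markov Chains}

We write $\one$ for the all-ones row vector.

\begin{lem}\label{lem:chain}
From a system one can compute a finite set $X$, an element $x_*\in X$, sets $T_1,\dots,T_J\subseteq X\times X$ and rationals $c_0,\dots,c_J\ge0$ with the following property. The system has a solution if and only if some stochastic matrix $P$ on $X$ satisfies
\begin{enumerate}
\item[C.1] $\sum_{(x,y)\in T_j}P(x,y)\ge c_j$ for all $j\in[J]$, and
\item[C.2] $(\one P^n)(x_*)\ge c_0$ for all $n\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
We first merge the system into one matrix. Scaling $\alpha$, $M$ and $\gamma$ by positive integers preserves all signs, so assume that their entries lie in $\ints[t]$. Let $L\ge2$ exceed the degrees of these entries and the number of sequences.

Each $\alpha M^n\gamma$ is the total weight of the walks of length $n+2$ from a source to a target, in a graph whose edges are labelled by the entries. Write each label as a sum of monomials with coefficients $\pm1$. Replace its edge by one fresh path of length $L$ per monomial, with labels from $\{1,-1,t_1,\dots,t_d\}$ that multiply to this monomial. Identify all targets into one vertex $v$. Join a new vertex $u$ to the $i$th source by a path of $i$ edges labelled $1$.

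Let $G(t)$ be the weighted adjacency matrix of this graph, of size $m\times m$. Its entries lie in $\{0,1,-1,t_1,\dots,t_d\}$. The entry $(G^{i+(n+2)L})_{uv}$ is the $n$th term of the $i$th sequence, and all other powers have entry $0$ at $(u,v)$. So $t$ is a solution if and only if $(G(t)^n)_{uv}\ge0$ for all $n\ge1$.

Let $X=([m]\times\{1,-1\})\cup\{x_0\}$. For $t\in[-1,1]^d$, define a stochastic matrix by
\[
P_t\bigl((i,\sigma),(j,\sigma')\bigr)=\frac{1+\sigma\sigma'G(t)_{ij}}{2m},\qquad P_t\bigl(x_0,(u,1)\bigr)=1,
\]
with all other entries $0$. Its restriction to $[m]\times\{1,-1\}$ is doubly stochastic. By induction on $n\ge1$,
\[
P_t^n\bigl((u,1),(j,\sigma)\bigr)=\frac1{2m}+\sigma\,\frac{(G^n)_{uj}}{2m^n}.
\]
With $x_*=(v,1)$ and $c_0=1+\frac1{2m}$, we get $(\one P_t^n)(x_*)=c_0+(G^{n-1})_{uv}/(2m^{n-1})$ for $n\ge2$. Thus $P_t$ satisfies C.2 exactly when $t$ is a solution.

It remains to describe the matrices $P_t$ by C.1. Among the stochastic matrices, they are defined by two kinds of equations. First, each entry that does not depend on $t$ has its prescribed value. Second, any two entries of the forms $(1+t_i)/(2m)$ and $(1-t_i)/(2m)$, with the same $i$, sum to $1/m$. Each equation says that the entries in some set $T$ sum to some $z\in[0,1]$. As all entries sum to $|X|$, this holds if and only if those in $T$ sum to at least $z$ and those outside $T$ sum to at least $|X|-z$.
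\end{proof}

\subsection{From Markov Chains to Unary Automata}

\begin{proof}[Proof of Theorem~\ref{thm:unary}]
Membership is Lemma~\ref{lem:upper}. For hardness, take the data of Lemma~\ref{lem:chain}. Let $w\ge1$ be an integer such that all $wc_j$ are integers. Choose an integer $Z$ such that $h=\lambda Z$ is an integer, $h>w\max_jc_j$, and $Z-w|X|\ge h$. Let $I_1,\dots,I_\ell$ list the $h$-element subsets of $[Z]$. We call the length of the input \emph{time}, and write $(n,j)$ for the time $\ell+1+n(J+1)+j$, where $n\in\nats$ and $0\le j\le J$. The automaton has three parts.
\begin{itemize}
\item The initial state is accepting and branches into $Z$ \emph{lanes}. Each lane is a path of $\ell$ states, and the $i$th state of lane $z$ is accepting if and only if $z\in I_i$. This is the gadget used for the threshold hierarchy in~\cite{PPS}.
\item For each $x\in X$ there is a state $x$, to which $w$ of the lanes lead. It is accepting if and only if $x=x_*$. For all $x,y\in X$ there is a path
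\[
x\to(x,y,1)\to\dots\to(x,y,J)\to y,
\]
where $(x,y,j)$ is accepting if and only if $(x,y)\in T_j$.
\item The remaining lanes, at least $h$ in number, are \emph{spare} and continue deterministically. Exactly $h(n,j)$ of them accept at time $(n,j)$, where
\[
h(n,j)=\begin{cases}h-wc_j&\text{if $j\ge1$ and $n=0$, or if $j=0$ and $n\ge2$,}\\ h&\text{otherwise.}\end{cases}
\]
This pattern is ultimately periodic in time, so each spare lane needs only finitely many states.
\end{itemize}
Since $h(n,j)\ge1$, the automaton is universal. A resolver consists of a distribution $p$ on the lanes and an arbitrary stochastic matrix $P$ on $X$.

Times $1,\dots,\ell$ require that every $h$-element subset of $[Z]$ has $p$-mass at least $h/Z$. The average of these masses is $h/Z$, so they must all be equal. As $0<h<Z$, this holds if and only if $p$ is uniform. For uniform $p$, the acceptance probabilities at times $(n,0)$ and $(n,j)$, $j\ge1$, are
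\[
\frac{w\,(\one P^n)(x_*)+h(n,0)}Z\qquad\text{and}\qquad
\frac{w\sum_{(x,y)\in T_j}(\one P^n)(x)\,P(x,y)+h(n,j)}Z .
\]
These are at least $\lambda=h/Z$ automatically, except in the first case of the definition of $h(n,j)$. There the requirements are exactly C.1 and C.2. So the automaton is $\lambda$-resolvable if and only if the system has a solution, and Theorem~\ref{thm:systems} applies.
\end{proof}

\subsection{Approximating the Value}

The reduction above depends on meeting the threshold exactly, and this is unavoidable.

\begin{prop}\label{prop:approx}
The value of a unary NFA can be computed to any given precision.
\end{prop}
\begin{proof}
Let $\A$ have $m$ states. Compute $N_0$ and a multiple $T$ of $m!$ such that membership in $\Lang(\A)$ is $T$-periodic from length $N_0$ on. For rationals $\lambda,\varepsilon>0$ and for $N\ge N_0$, let $C_N$ state that there are a resolver, with transition matrix $P$, and a distribution $\mu$ such that
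\begin{itemize}
\item $\mu P^T=\mu$, and the distribution at time $N$ is within $\varepsilon$ of $\mu$ in the $\ell_1$-norm;
\item all words of $\Lang(\A)$ shorter than $N+T$ are accepted with probability at least $\lambda$.
\end{itemize}
Each $C_N$ is decidable in the theory of the reals. If $\val(\A)\ge\lambda$, then some $C_N$ holds: the periods of all recurrent classes divide $T$, so the powers of $P^T$ converge.

Conversely, suppose that $C_N$ holds. Stochastic matrices do not increase the $\ell_1$-norm, so the distributions at any two times $\ge N$ that are congruent modulo $T$ are within $2\varepsilon$. Hence $\val(\A)\ge\lambda-2\varepsilon$.

Search for a true $C_N$ in parallel with the enumeration of Lemma~\ref{lem:upper}. This terminates, and establishes either $\val(\A)\ge\lambda-2\varepsilon$ or $\val(\A)<\lambda$. Running it for all multiples $\lambda\le1$ of $\varepsilon$ locates the value in an interval of length $3\varepsilon$.
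\end{proof}

\begin{rem}
Theorem~\ref{thm:unary} does not extend to all computable thresholds. By Proposition~\ref{prop:approx} and diagonalisation, some computable $\lambda\in(0,1)$ is not the value of any unary NFA. For this $\lambda$, approximating both numbers decides whether $\val(\A)\ge\lambda$.
\end{rem}

\section{Positive Resolvability}\label{sec:pr}

With a second letter, no approximation is possible.

\begin{thm}\label{thm:gap}
Fix $k\ge2$ and a real $\lambda$ with $0<\lambda<1-1/k$. From an index of an r.e.\ set $W$ one can compute a universal NFA $\A$ over $\{0,1\}$ with exactly one choice, of degree $k$, such that
\begin{enumerate}
\item if $W$ is empty, then $\A$ is $\lambda$-resolvable;
\item $\A$ is positively resolvable if and only if $W$ is finite.
\end{enumerate}
\end{thm}

We encode $W$ in the ratio of two path counts. A machine with a $k$-sided die then turns this ratio into an acceptance probability, in a way that does not depend on the bias of the die. An NFA simulates this machine using its single choice as the die.

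\subsection{Ratios of Path Counts}

For matrices $(M_a)_{a\in\Gamma}$ and a word $w=a_1\cdots a_n$, let $M_w=M_{a_1}\cdots M_{a_n}$.

\begin{lem}\label{lem:ratio}
From an index of $W$ and an integer $K\ge1$ one can compute an alphabet $\Gamma$, a finite set $X$ with distinct elements $x_0,x_f,x_g$, and matrices $M_a\in\nats^{X\times X}$ for $a\in\Gamma$, with the following property. The numbers $f(w)=M_w(x_0,x_f)$ and $g(w)=M_w(x_0,x_g)$ satisfy $f(w)\ge1$ for all $w\in\Gamma^+$, and
\[
\inf_{w\in\Gamma^+}\frac{g(w)}{f(w)}=\inf\Bigl(\{K\}\cup\Bigl\{\frac1{y+1}\Bigm| y\in W\Bigr\}\Bigr).
\]
\end{lem}
\begin{proof}
Take $H$ from the DPRM theorem. Write $1-H^2=H^+-H^-$, where $H^+$ and $H^-$ have nonnegative integer coefficients and $H^+$ has a positive constant term. Let $\Gamma=\{\gamma_1,\dots,\gamma_r,\sharp\}$. A word acts on registers $y\in\nats^r$, $f$ and $g$, which start at $y=0$, $f=1$ and $g=K$. The letter $\gamma_i$ increments $y_i$. The letter $\sharp$ performs
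\[
(f,g)\leftarrow\bigl((y_1+1)H^+(y)\,f,\ (y_1+1)H^-(y)\,g+f\bigr)
\]
and then resets $y$ to $0$.

Consider the row vector of the numbers $y^\alpha f$ and $y^\alpha g$, for all monomials $y^\alpha$ of degree at most $1+\max(\deg H^+,\deg H^-)$. By the binomial theorem, each letter multiplies this vector by a matrix over $\nats$. Let $x_f$ and $x_g$ be the coordinates holding $f$ and $g$. Add a coordinate $x_0$ whose column in $M_a$ is zero, and whose row is the vector obtained by reading $a$ from the initial register values. Then $f(w)$ and $g(w)$ are the register values after $w$, and $f(w)\ge1$.

The ratio $\rho=g/f$ starts at $K$ and changes only on $\sharp$, when it becomes
\[
\frac{H^-(y)\,\rho+1/(y_1+1)}{H^+(y)} .
\]
If $H(y)\ne0$, then $H^-(y)\ge H^+(y)$, so $\rho$ does not decrease. If $H(y)=0$, then $y_1\in W$ and $H^+(y)=H^-(y)+1$. The new ratio is then a convex combination of $\rho$ and $1/(y_1+1)$, with positive weight on the latter. This proves the lower bound. Repeating $\gamma_1^{y_1}\cdots\gamma_r^{y_r}\sharp$ for a root $y$ makes $\rho$ converge to $1/(y_1+1)$, and the word $\gamma_1$ has ratio $K$.
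\end{proof}

\subsection{Sharing a Single Choice}

A \emph{die machine} has a finite set of states $Q$, an initial state $\qin$, an absorbing state $\bot\ne\qin$, an alphabet $\Lambda$, and a transition function $\delta\colon Q\times\Lambda\times[k]\to Q$. Given a distribution $p$ on $[k]$, the machine draws an independent \emph{face} from $p$ for each letter that it reads. Let $\rej_p(q,w)$ be the probability of being in $\bot$ after reading $w$ from $q$. The following construction adapts that of~\cite{FGHO14}.

\begin{lem}\label{lem:share}
From a die machine one can compute an NFA over $\{0,1\}$ with exactly one choice, of degree $k$. Its resolvers are thus the distributions $p$ on $[k]$, and each of them satisfies:
\begin{enumerate}
\item[(a)] for every $w\in\Lambda^*$ there is a word $v$ with $1-\Pp_p(v)=\rej_p(\qin,w)$;
\item[(b)] for every word $v$ there are $q\ne\bot$ and $w\in\Lambda^*$ with $1-\Pp_p(v)\le\rej_p(q,w)$.
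\end{enumerate}
\end{lem}
\begin{proof}
Let $Q\setminus\{\bot\}=\{q_1,\dots,q_m\}$. We first work over the alphabet consisting of $\$$ and the \emph{brackets} $[a,h]$, for $a\in\Lambda$ and $h\in[m]$. The \emph{block} of $a$ is
\[
B(a)=[a,1]\,\$\,[a,1]\ \cdots\ [a,m]\,\$\,[a,m],
\]
and $B_h(a)$ is its prefix of length $3h$.

The states are $s,s_1,\dots,s_k$, an accepting sink, and the triples $(u,q,z)$, where $u$ is a proper prefix of a block, $q\in Q$ and $z\in\{\old,\new\}$. We identify $(B(a),q,z)$ with $(\epsilon,q,\old)$. The initial state is $(\epsilon,\qin,\old)$, and the only rejecting state is $(\epsilon,\bot,\old)$. The transitions are as follows.
\begin{itemize}
\item If $u\sigma$ is a prefix of a block, then $(u,q,z)$ moves on $\sigma$ to $(u\sigma,q,z)$. There is one exception: it moves to $s$ if $q=q_h$, $z=\old$, and $\sigma$ is the first occurrence of $[a,h]$ in the block.
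\item On $\$$, the state $s$ has the successors $s_1,\dots,s_k$.
\item On $[a,h]$, the state $s_i$ moves to $(B_h(a),\delta(q_h,a,i),\new)$.
\item All other transitions lead to the accepting sink.
\end{itemize}
Reading $B(a)$ from $(\epsilon,q,\old)$ simulates one step of the machine from $q$. This proves (a).

For (b), assume that $v$ is rejected with positive probability. Then $v$ is a sequence of segments $e\,\$\,e'$ with brackets $e,e'$. Call a segment \emph{faulty} if $e\ne e'$. On a word without faulty segments, every run from a state $(\epsilon,q,\old)$ checks the block structure correctly. Such a word is therefore rejected with probability $0$, or it is the sequence of blocks of some $w$ and is rejected with probability $\rej_p(q,w)$. This settles the case where $v$ has no faulty segment.

Otherwise, write $v=v_1\,e\,\$\,[a,h]\,v_2$, displaying the last faulty segment. Every run that is not in $s$ after $v_1e$ ends in the accepting sink. So $1-\Pp_p(v)$ is at most the probability that $\$\,[a,h]\,v_2$ is rejected from $s$. This equals the probability that $B_h(a)\,v_2$ is rejected from $(\epsilon,q_h,\old)$, since that run reaches $s$ deterministically after $3h-2$ letters. The word $B_h(a)\,v_2$ has no faulty segment, so (b) follows.

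Finally, pad the alphabet to size $2^d$ with letters that lead to the accepting sink, and code each letter by $d$ bits. Replace the outgoing transitions of each state by a binary decoding tree whose new nodes are accepting. The only choice is on the last bit of the code of $\$$, read from $s$. Words whose length is not a multiple of $d$ are accepted with probability $1$, so (a) and (b) are preserved.
\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix an integer $K\ge1$ with $(1-\frac1k)\frac K{K+1}\ge\lambda$, and apply Lemma~\ref{lem:ratio}. Let $\rho=\inf_wg(w)/f(w)$. Then $\rho=K$ if $W$ is empty, and $\rho>0$ if and only if $W$ is finite.

Let $\ell\ge1$ bound the row sums of all $M_a$. For $x\in X$ and $a\in\Gamma$, fix a partial map $h\mapsto\nxt(x,a,h)$ from $[\ell]$ to $X$ that takes each value $x'$ exactly $M_a(x,x')$ times. As in von Neumann's treatment of a biased coin~\cite{vN51}, we select $h$ using outcomes that are equally likely for every bias.

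The die machine has the states $\qin$ and $\mathsf{wait}$, absorbing states $\bot$ and $\top$, and the pairs $(x,b)$ with $x\in X$ and $b$ a bit string of length at most $\ell$. Put $\qst=(x_0,\epsilon)$. The letters are those of $\Gamma$, \emph{pair letters} $\langle i,j\rangle$ for distinct $i,j\in[k]$, and \emph{end letters} $\eend_i$ for $i\in[k]$. The transitions are as follows.
\begin{itemize}
\item On $\eend_i$, the state $\qin$ moves to $\bot$ if the face is $i$, and to $\top$ otherwise. On all other letters it moves to $\qst$.
\item On $\langle i,j\rangle$, a state $(x,b)$ with $|b|<\ell$ moves to $(x,b1)$ if the face is $i$, and to $(x,b0)$ if the face is $j$.
\item On $a\in\Gamma$, the state $(x,0^{h-1}10^{\ell-h})$ moves to $(\nxt(x,a,h),\epsilon)$ if this is defined, whatever the face.
\item On $\eend_i$ with face $i$, the state $(x_f,\epsilon)$ moves to $\bot$ and $(x_g,\epsilon)$ moves to $\top$.
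\item All remaining transitions lead to $\qst$ on end letters, and to $\mathsf{wait}$ on other letters.
\end{itemize}
Let $\A$ be the NFA given by Lemma~\ref{lem:share}.

A \emph{round} is a word whose last letter is its only end letter. After a round, the machine is in $\bot$, $\top$ or $\qst$, and it can enter $\bot$ or $\top$ only on an end letter. A round \emph{spells} $w=a_1\cdots a_n\in\Gamma^+$ if it has the form $z_1a_1\cdots z_na_n\,\eend_i$, where each $z_h$ consists of $\ell$ pair letters. Let $r_\bot$ and $r_\top$ be the probabilities that a given round leads from $\qst$ to $\bot$ and to $\top$. Both are $0$ if the round spells no word. If it spells $w$, then counting paths gives
\begin{equation}\label{eq:round}
r_\bot=\xi f(w),\qquad r_\top=\xi g(w)
\end{equation}
in the following two situations:
\begin{itemize}
\item $p$ is uniform, with $\xi=k^{-\ell n-1}$;
\item all pair letters equal $\langle i,j\rangle$ and the last letter is $\eend_i$, with $\xi=p_i\,(p_ip_j^{\ell-1})^n$.
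\end{itemize}

\emph{The uniform resolver.} Each step enters $\bot$ with probability at most $1/k$, so $\rej_p(q,w)<1$ for all $q\ne\bot$ and all $w$. By Lemma~\ref{lem:share}(b), $\A$ is universal.

By~\eqref{eq:round}, $r_\top\ge\rho\,r_\bot$ for every round. Summing over the rounds of a word $w$ gives $\rej_p(\qst,w)\le1/(1+\rho)$. From any $q\ne\bot$, the first round ends in $\bot$ with probability at most $1/k$, and otherwise ends in $\top$ or $\qst$. By Lemma~\ref{lem:share}(b), every word $v$ thus has
\[
\Pp_p(v)\ge\Bigl(1-\frac1k\Bigr)\frac\rho{1+\rho}.
\]
This is at least $\lambda$ if $W$ is empty, and it is positive if $W$ is finite.

\emph{Arbitrary resolvers.} Let $W$ be infinite, so that $\rho=0$, and let $p$ be any distribution. If $p_i=1$ for some $i$, then $\rej_p(\qin,\eend_i)=1$. Otherwise there are $i\ne j$ with $p_i,p_j>0$. For $w\in\Gamma^+$, let $R$ be the round that spells $w$ using only $\langle i,j\rangle$ and $\eend_i$. Then $r_\bot>0$, and for any $a\in\Gamma$,
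\[
\lim_{N\to\infty}\rej_p(\qin,aR^N)=\frac{r_\bot}{r_\bot+r_\top}=\frac1{1+g(w)/f(w)} .
\]
This can be made arbitrarily close to $1$. In both cases $\inf_v\Pp_p(v)=0$ by Lemma~\ref{lem:share}(a). Since $\A$ is universal, it is not positively resolvable.
\end{proof}

\begin{cor}\label{cor:gap}
The following hold for universal NFA over two letters with a single choice.
\begin{enumerate}
\item Positive resolvability is $\Sigma^0_2$-complete, even if the choice has degree $2$.
\item For every real $\lambda\in(0,1)$, no decidable set contains all $\lambda$-resolvable automata and only positively resolvable ones. In particular, the value cannot be approximated with any fixed additive error below $1/2$.
\item For every rational $\lambda\in(0,1)$, $\lambda$-resolvability is $\Pi^0_1$-complete.
\end{enumerate}
\end{cor}
\begin{proof}
The upper bounds are Lemma~\ref{lem:upper}. The first item is Theorem~\ref{thm:gap} with $k=2$. For the others, choose $k$ with $\lambda<1-1/k$. Given a Turing machine, let $W=\nats$ if it halts and $W=\emptyset$ otherwise. Then $\val(\A)=0$ in the first case and $\val(\A)\ge\lambda$ in the second.
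\end{proof}

\begin{rem}
The bound $1-1/k$ in Theorem~\ref{thm:gap} cannot be raised. Let $(s,a)$ be the only choice of an NFA, with $s$ reachable and with successors $s_1,\dots,s_k$. If the language of some $s_i$ contains those of all the others, then always taking $s_i$ gives value $1$. Otherwise, each $s_i$ rejects a word $v_i$ that some other successor accepts. Let $u$ be a shortest word leading to $s$; the run on $u$ is deterministic. Then $uav_i$ is in the language and is accepted with probability at most $1-p_i$. So the value is either $1$ or at most $1-1/k$.
\end{rem}

\subsection{The Unary Case}

\begin{thm}\label{thm:sigma2}
Positive resolvability is $\Sigma_2^P$-complete for unary NFA.
\end{thm}
\begin{proof}
Membership in $\Sigma_2^P$ is proved in~\cite[Section~4 of the extended version]{PPS}. For hardness, we reduce from the truth of $\exists x_1\cdots x_m\,\forall y\;\varphi$, where $m\ge1$ and $\varphi$ is in 3-DNF~\cite{Sto76}. Following~\cite{SM73}, assign the first primes to the variables. A number $n$ encodes the assignment $\nu_n$ that makes a variable true if and only if its prime divides $n$. Every assignment is encoded by infinitely many $n$.

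The states of a cycle of length $L$ are the residues modulo $L$, and runs will be at residue $n$ at time $n$. For each term of $\varphi$, take a cycle whose length is the product of the primes of its variables, and which accepts $n$ when $\nu_n$ satisfies the term. For each $x_i$, take two cycles $C_i^0$ and $C_i^1$ whose length is the prime of $x_i$, where $C_i^b$ accepts $n$ when $\nu_n(x_i)\ne b$. Add an \emph{exit} transition from residue $1$ of $C_i^0$ to residue $2$ of $C_i^1$.

The initial state is accepting. It branches to an accepting state without successors, and to residue $1$ of every term cycle and of every $C_i^0$. This NFA has polynomial size. It is universal, because each $n\ge2$ is accepted in $C_1^0$ or in $C_1^1$.

Let $b\in\{0,1\}^m$ be a witness for the formula. Branch uniformly, and take the $i$th exit with probability $b_i$. For $n\ge2$, either $\nu_n(x_i)\ne b_i$ for some $i$, or $\nu_n$ satisfies a term. In both cases some initial branch accepts with certainty, so the NFA is positively resolvable.

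Conversely, let the formula be false. Given a resolver, put $b_i=1$ if and only if the $i$th exit has positive probability. Some assignment extending $b$ falsifies $\varphi$, and the numbers $n\ge2$ that encode it are accepted only in the cycles $C_i^{1-b_i}$. If $b_i=0$, this cycle is never entered. If $b_i=1$, the probability of being in it tends to $0$. So the acceptance probability tends to $0$ along these $n$.
\end{proof}

\section{Automata over Infinite Words}

The padding construction of~\cite{PPS} transfers our undecidability results to infinite words. Add to an NFA $\A$ a fresh letter $\sharp$ and a fresh state with a $\sharp$-loop, reached on $\sharp$ from every accepting state of $\A$. Make it the only B\"uchi-accepting state. The result is a weak B\"uchi automaton for $\Lang(\A)\,\sharp^\omega$. It has the same resolvers as $\A$, and it accepts $w\sharp^\omega$ with probability $\Pp_\R(w)$. So it has the same value as $\A$.

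\begin{cor}
For weak B\"uchi automata, $\lambda$-resolvability is $\Pi^0_1$-hard over two letters, for every rational $\lambda\in(0,1)$. Over three letters, positive resolvability is $\Sigma^0_2$-hard, and the inseparability in Corollary~\ref{cor:gap} holds.
\end{cor}

\section{Conclusion}

We have classified positive resolvability and $\lambda$-resolvability for general NFA over every alphabet. One letter suffices to make the exact threshold problem undecidable, and two letters suffice to rule out approximation and to make positive resolvability undecidable.

The unary reduction relies on resolvers with transcendental probabilities. It therefore does not settle the Positivity problem for rational recurrence sequences. The exact complexity of $\lambda$-resolvability for finitely-ambiguous automata also remains open. It would be interesting to know whether the decidability results of~\cite{PPS} extend to polynomially-ambiguous automata, at least for positive resolvability.

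\end{document}
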